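\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\tilde c}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Optimal convergence rates for generalized principal eigenvalues and Fisher-KPP spreading speeds in two-scale almost periodic media}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

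\noindent\textbf{Abstract:} We study the generalized principal eigenvalues and the spreading speeds of a Fisher-KPP equation in an almost periodic medium with two scales, $1$ and $L$. If the modulus of almost periodicity decays like $R^{-\tau}$, they converge at the rate $L^{\min(\tau,1)}$ as $L\to0$ (up to a logarithm when $\tau=1$) and at the rate $L^{-2\tau/(3\tau+2)}$ as $L\to\infty$. In periodic media the rates are $L$ and $L^{-1}$. Each of these improves the corresponding rate of Liang, Xu and Zhou. Examples show that the exponent $2\tau/(3\tau+2)$ is optimal in dimensions $n\ge3$, and that the other exponents are optimal in every dimension.

\section{Introduction}

We consider the equation
\begin{equation}\label{kpp}
u_t-\tr\big(A(x/L)D^2u\big)-B(x/L)\cdot Du=\big(c(x/L)+\tc(x)\big)u(1-u),\qquad x\in\RR^n,
\end{equation}
with a nonzero initial datum in $C_c(\RR^n,[0,1])$. The hypotheses are those of \cite{LXZ}:
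\begin{itemize}
\item[(H1)] $A$ is symmetric and $\alpha_mI\le A\le\alpha_MI$, where $\alpha_m>0$.
\item[(H2)] $A,B,c,\tc$ are Bohr almost periodic and bounded in $C^{2,\gamma}(\RR^n)$ for some $\gamma\in(0,1)$.
\item[(H3)] $\sup|B|^2<4\alpha_m(\inf c+\inf\tc)$.
\end{itemize}
As in \cite{ACS,Shen,LXZ}, almost periodicity is measured by
\[
\rho(R;f)=\sup_{y\in\RR^n}\inf_{|z|\le R}\|f(\cdot+y)-f(\cdot+z)\|,
\]
where $\|\cdot\|$ is the supremum norm on $\RR^n$.

The state $1$ invades the state $0$ with a speed $\omega(e;L)$ in each direction $e$. This was proved by Aronson and Weinberger \cite{AW} for homogeneous media, by G\"artner and Freidlin \cite{GF} for periodic media, and by Berestycki and Nadin \cite{BN} for almost periodic media. For periodic coefficients and $\tc=0$, the limits of the speed as $L\to0$ and $L\to\infty$ were studied in \cite{EHR} and \cite{HNR}. See also \cite{PR} for principal eigenvalues in locally periodic media.

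Liang, Xu and Zhou \cite{LXZ} identified both limits for \eqref{kpp} and estimated the errors. The table compares their Theorems 2.4 and 2.7 with the results below. In the first two rows the condition concerns $(A,B,c)$, and in the last two it concerns $\tc$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
limit & condition & rate in \cite{LXZ} & rate proved here\\ \hline
$L\to0$ & periodic & $L^\sigma$, $\sigma<1$ & $L$\\
$L\to0$ & $\rho\le CR^{-\tau}$ & $L^{\sigma\tau/(\sigma+\tau)}$, $\sigma<1$ & $L^{\min(\tau,1)}$; $L\log^2L$ if $\tau=1$\\
$L\to\infty$ & periodic & $L^{-1/2}$ & $L^{-1}$\\
$L\to\infty$ & $\rho\le CR^{-\tau}$ & $L^{-\tau/(2\tau+1)}$ & $L^{-2\tau/(3\tau+2)}$
\end{tabular}
\end{center}

The limit $L\to\infty$ is a homogenization problem for a viscous Hamilton-Jacobi equation with $\eps=1/L$. The rates in \cite{LXZ} come from the doubling of variables of \cite{QSTY}, which gives the optimal rate $\sqrt\eps$ for general periodic Cauchy problems. Liu, Tran and Yu \cite{LTY} obtained $\eps|\log\eps|$ for the Cauchy problem with a quadratic Hamiltonian and no slow variable. Han and Jang \cite{HJ} treated first-order Cauchy problems with a slow variable. Closest to our periodic result is the bound $O(\eps)$ of Tu and Zhang \cite{TZ} for the ergodic constant in the vanishing viscosity limit. It covers the case where $A=I$, $\tc=0$ and $B,c$ are periodic.

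For $L\to\infty$ we average subsolutions and use Jensen's inequality, in both directions. The gain from strict convexity absorbs the first-order errors once the inequalities are tested against a solution of the adjoint equation, a device due to Evans \cite{Ev2}. For $L\to0$ we combine the compactness method of Avellaneda and Lin \cite{AL} with a dyadic estimate of approximate correctors, modelled on Shen's work in divergence form \cite{Shen}. The example showing that $2\tau/(3\tau+2)$ is optimal is inspired by Hedlund's metric on the three-torus \cite{He} and by localization for limit periodic potentials \cite{Po}.

Section 2 fixes the notation and states the theorems. Sections 3 and 4 treat the two limits, and Section 5 contains the examples.

\section{Preliminary and main results}

\subsection{The effective Hamiltonian}

Let $A_*,B_*,c_*$ satisfy (H1) and (H2), and let $q\in\RR^n$. Write $C^2_b$ for the functions that are bounded and continuous together with their derivatives up to order two. For $v\in C_b^2$ put
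\[
H[v]=\tr(A_*D^2v)+A_*(q+Dv)\cdot(q+Dv)+B_*\cdot(q+Dv)+c_* .
\]
Thus $H[v]=\Lcal\Phi/\Phi$, where $\Phi=e^{q\cdot x+v}$ and $\Lcal=\tr(A_*D^2)+B_*\cdot D+c_*$.

\begin{proposition}[\cite{LS,BN}]\label{basic}
For $\delta\in(0,1]$ the equation $\delta v_\delta=H[v_\delta]$ satisfies the comparison principle and has a unique bounded solution. One has $\|\delta v_\delta\|+\|Dv_\delta\|+\|D^2v_\delta\|\le C$, where $C$ depends only on $n$, $\alpha_m$, $|q|$ and the $C^1$ norms of the coefficients. As $\delta\to0$, $\delta v_\delta$ converges uniformly to a constant $\lambda$, and
\begin{equation}\label{test}
\inf H[v]\le\lambda\le\sup H[v]\qquad\text{for all }v\in C_b^2 .
\end{equation}
\end{proposition}

The constant $\lambda$ is called the \emph{effective Hamiltonian} of $H$. It is the generalized principal eigenvalue of $e^{-q\cdot x}\Lcal e^{q\cdot x}$, and for periodic coefficients it is the periodic principal eigenvalue. Set
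\[
F(\xi,P,X)=\tr(A(\xi)X)+A(\xi)P\cdot P+B(\xi)\cdot P+c(\xi),
\]
and let $\lambda(L,p)$ be the effective Hamiltonian of $F(x/L,Dv-p,D^2v)+\tc(x)$. By \cite{BN},
\begin{equation}\label{speed}
\omega(e;L)=\inf_{p\cdot e>0}\frac{\lambda(L,p)}{p\cdot e}.
\end{equation}

To describe the limit $L\to0$, let $\Acal=\tr(A(y)D^2)$ and let $G_r=(1-r^2\Acal)^{-1}$ act on bounded functions. For every Lipschitz almost periodic $f$ there is a constant $\iota(f)$ such that
\begin{equation}\label{iota}
\|G_rf-\iota(f)\|\to0\quad(r\to\infty),\qquad \inf G_rf\le\iota(f)\le\sup G_rf .
\end{equation}
See \cite[Section 3]{LXZ}. This also follows from the ergodic theorem of \cite{PV}, which gives the convergence in $L^n$ of the hull. Indeed, apply the Alexandrov estimate $\|G_sg\|\le C\sup_x(s^{-n}\int_{B_s(x)}|g|^n)^{1/n}$ to $g=G_rf-\iota(f)$, use $\|G_s(G_rf-f)\|\le2(r/s)^2\|f\|$, and let first $s$ and then $r$ tend to infinity. The functional $\iota$ is linear and positive, and $\iota(1)=1$. Let $\overline\lambda(p)$ be the effective Hamiltonian, with $q=-p$, associated with
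\[
\overline\Lcal=\tr(\iota(A)D^2)+\iota(B)\cdot D+\iota(c)+\tc(x).
\]

To describe the limit $L\to\infty$, fix $\xi$ and let $\overline H(\xi,q)$ be the effective Hamiltonian of $F(\xi,q+Dv,D^2v)+\tc(x)$. Put
\begin{equation}\label{Lambda}
\Lambda(p)=\inf_{u\in C^1\cap W^{1,\infty}}\ \sup_{\xi\in\RR^n}\overline H(\xi,Du(\xi)-p).
\end{equation}
We prove directly that $\lambda(L,p)\to\Lambda(p)$, so $\Lambda$ is the limit found in \cite{LXZ}.

Define $\omega(e;0)$ and $\omega(e;\infty)$ by \eqref{speed}, with $\overline\lambda$ and $\Lambda$ in place of $\lambda(L,\cdot)$. By (H3) and \eqref{test} with $v=0$, we have $C^{-1}(1+|p|^2)\le\lambda(L,p)\le C(1+|p|^2)$, and these bounds pass to the limits. All the infima may therefore be restricted to a set $\{|p|\le C,\ p\cdot e\ge1/C\}$, with $C$ independent of $L$ and $e$. Hence locally uniform error bounds for the eigenvalues imply the same bounds for the speeds, and we prove only the former.

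\subsection{Main results}

In the next two theorems $|p|\le K$, $e\in\mathbb S^{n-1}$, and $C$ depends only on $K$ and the coefficients.

\begin{theorem}\label{zero}
Suppose that $\rho(R;(A,B,c))=O(R^{-\tau})$ for some $\tau>0$. Then for $0<L\le1$,
\[
|\lambda(L,p)-\overline\lambda(p)|+|\omega(e;L)-\omega(e;0)|\le C\mu_\tau(L),\qquad
\mu_\tau(L)=\begin{cases}L^\tau,&\tau<1,\\ L(1+|\log L|)^2,&\tau=1,\\ L,&\tau>1.\end{cases}
\]
In particular, the error is $O(L)$ if $(A,B,c)$ is periodic.
\end{theorem}

\begin{theorem}\label{infty}
For $L\ge1$,
\[
|\lambda(L,p)-\Lambda(p)|+|\omega(e;L)-\omega(e;\infty)|\le C\inf_{1\le R\le L}\Big\{\rho(R;\tc)+(R/L)^{2/3}\Big\}.
\]
In particular, the error is $O(L^{-2\tau/(3\tau+2)})$ if $\rho(R;\tc)=O(R^{-\tau})$. If $\tc$ is periodic, the error is at most $C/L$.
\end{theorem}

\begin{theorem}\label{sharp}
In each of the following cases there are smooth coefficients satisfying {\rm(H1)--(H3)} with $A=I$, a direction $e$ and a constant $\kappa>0$ with the stated properties.
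\begin{itemize}
\item[\rm(i)] Let $n\ge1$. All coefficients are periodic, $|\omega(e;L)-\omega(e;0)|\ge\kappa L$ for small $L$, and $|\omega(e;L)-\omega(e;\infty)|\ge\kappa/L$ for large $L$.
\item[\rm(ii)] Let $n\ge1$ and $0<\tau<1$. One has $\rho(R;(A,B,c))=O(R^{-\tau})$, and $|\omega(e;L)-\omega(e;0)|\ge\kappa L^\tau$ along a sequence $L\to0$.
\item[\rm(iii)] Let $n\ge3$ and $\tau>0$. One has $B=0$, $c(\xi)=23+\cos\xi_2$ and $\rho(R;\tc)=O(R^{-\tau})$, and
\[
\omega(e;\infty)-\omega(e;L)\ge\kappa L^{-2\tau/(3\tau+2)}\quad\text{along a sequence }L\to\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (iii), no power decay of $\rho(R;\tc)$ can guarantee the rate $L^{-2/3}$, although periodicity gives $L^{-1}$. Two questions are left open: whether the logarithm at $\tau=1$ in Theorem \ref{zero} is needed, and whether the exponent $2\tau/(3\tau+2)$ can be improved when $n\le2$.
\end{remark}

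\section{The limit $L\to0$: Proof of Theorem \ref{zero}}

\begin{lemma}\label{reg}
Let $\eps\in(0,1)$ and $r\ge1$. If $g$ is bounded and Lipschitz and $w$ is the bounded solution of $r^{-2}w-\Acal w=g$, then
\[
\|Dw\|\le Cr\|g\|,\qquad\|D^2w\|\le C\big(r^\eps\|g\|+\|Dg\|\big),
\]
where $C$ depends only on $A$ and $\eps$.
\end{lemma}

\begin{proof}
The maximum principle gives $\|w\|\le r^2\|g\|$ and hence $\|\Acal w\|\le2\|g\|$. Fix $x$ and put $E(s)=s^{-2}\inf_l\|w-l\|_{L^\infty(B_s(x))}$, the infimum being over affine functions. We claim that there are $\theta\in(0,1/2)$ and $s_0\ge1$, depending only on $A$ and $\eps$, such that
\begin{equation}\label{excess}
E(\theta s)\le\theta^{-\eps}E(s)+s_0\|\Acal w\|\qquad\text{for }s\ge s_0 .
\end{equation}

Choose $\theta$ so that every solution of $\tr(\iota(A)D^2u)=0$ with $|u|\le1$ in $B_1$ is within $\frac12\theta^{2-\eps}$ of an affine function on $B_\theta$. Suppose that \eqref{excess} fails for each $s_0=j\in\mathbb N$. Subtract the best affine function, rescale, and use $E(\theta s)\le\theta^{-2}E(s)$. This yields $x_j$, $s_j\ge j$ and functions $u_j$ with
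\[
|u_j|\le1,\qquad |\tr(A(x_j+s_j\,\cdot)D^2u_j)|\le\theta^{-2}/j\qquad\text{in }B_1,
\]
whose distance on $B_\theta$ from the affine functions exceeds $\theta^{2-\eps}$. By the Krylov-Safonov estimate a subsequence converges locally uniformly to some $u$. Given a quadratic test function with Hessian $X$, add to it $s_j^{-2}v(x_j+s_j\,\cdot)$, where $v=t^2G_t(\tr(AX))$ and $t$ is large and fixed. By \eqref{iota}, $\tr(AX)+\Acal v$ is uniformly close to $\tr(\iota(A)X)$. The perturbed test function argument \cite{Ev1} thus shows that $\tr(\iota(A)D^2u)=0$. This contradicts the choice of $\theta$.

Since $E(r)\le\|g\|$, iteration of \eqref{excess} gives $E(s)\le C(r/s)^\eps\|g\|$ for $1\le s\le r$. Let $l_s$ be the best affine function on $B_s(x)$. Then $|Dl_r|\le Cr\|g\|$ and $|Dl_s-Dl_{s'}|\le Cs(r/s)^\eps\|g\|$ for $s/2\le s'\le s$ with $s'\ge1$. Summation gives $|Dl_1|\le Cr\|g\|$. The interior gradient estimate for $w-l_1$ in $B_1(x)$ now proves the first bound. It follows that $\|D(\Acal w)\|\le C\|g\|+\|Dg\|$, and the Schauder estimate for $w-l_1$ proves the second.
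\end{proof}

\begin{lemma}\label{corr}
Let $f$ be Lipschitz and almost periodic, with $\iota(f)=0$ and $\rho(R;(A,f))=O(R^{-\tau})$. For $r\ge1$, the bounded solution of $r^{-2}v_r-\Acal v_r=f$ satisfies
\[
r^{-2}\|v_r\|+r^{-1}\|Dv_r\|\le C\mu_\tau(1/r).
\]
\end{lemma}

\begin{proof}
Put $g_r=r^{-2}v_r=G_rf$. Given $y$ and $R>0$, choose $|z|\le R$ such that the translates of $(A,f)$ by $y$ and by $z$ differ by at most $CR^{-\tau}$. The maximum principle for $v_r(\cdot+y)-v_r(\cdot+z)$ gives $|g_r(y)-g_r(z)|\le CR^{-\tau}(1+\|D^2v_r\|)$. By \eqref{iota}, $\|g_r\|$ is at most the oscillation of $g_r$. Therefore
\begin{equation}\label{osc}
\|g_r\|\le CR^{-\tau}(1+\|D^2v_r\|)+2Rr^{-2}\|Dv_r\| .
\end{equation}

Take $\eps=\min(\tau,1)/8$ and $R=\sqrt r$. Lemma \ref{reg} and \eqref{osc} give $\|g_r\|\le Cr^{-2\eps}$ and $\|Dg_r\|\le C/r$. The function $w=v_{2r}-v_r$ solves $(2r)^{-2}w-\Acal w=\frac34g_r$. Hence
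\[
\|D^2w\|\le Cr^{-\eps},\qquad\|Dw\|\le Cr\|g_r\| .
\]
Summing the first inequality over dyadic scales, we get $\|D^2v_r\|\le C$ for all $r\ge1$.

Now let $S(r)=1+\|Dv_r\|$, and use \eqref{osc} with $R=(r^2/S(r))^{1/(1+\tau)}$. This gives
\begin{equation}\label{gr}
\|g_r\|\le C\big(S(r)/r^2\big)^{\frac\tau{1+\tau}} .
\end{equation}
Thus $S(2r)\le S(r)+Cr^{\frac{1-\tau}{1+\tau}}S(r)^{\frac\tau{1+\tau}}$, and by concavity
\[
S(2r)^{\frac1{1+\tau}}\le S(r)^{\frac1{1+\tau}}+Cr^{\frac{1-\tau}{1+\tau}} .
\]
Summation yields $S(r)\le Cr\mu_\tau(1/r)$. Then \eqref{gr} yields $\|g_r\|\le C\mu_\tau(1/r)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{zero}}]
We may assume that $L$ is small. Let $u_\delta$ be the solution given by Proposition \ref{basic} for $\overline\Lcal$ and $q=-p$, and put $\Phi=e^{u_\delta-p\cdot x}$. Then $\overline\Lcal\Phi=\delta u_\delta\Phi$. Since $\tc\in C^{2,\gamma}$, Schauder estimates give $|D^k\Phi|\le C\Phi$ for $k\le4$, uniformly in $\delta$.

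Let $\Lcal_L=\tr(A(x/L)D^2)+B(x/L)\cdot D+c(x/L)+\tc(x)$. Then $\Lcal_L-\overline\Lcal=\sum_{|\beta|\le2}f_\beta(x/L)D^\beta$, where each $f_\beta$ satisfies the hypotheses of Lemma \ref{corr}. Let $v_\beta$ be the corresponding solution with $r=1/L$, and put
\[
\Psi=\Phi+L^2\sum_\beta v_\beta(x/L)D^\beta\Phi .
\]
Since $f_\beta+\Acal v_\beta=L^2v_\beta$, we have
\[
|\Psi-\Phi|+|\Lcal_L\Psi-\overline\Lcal\Phi|\le C\sum_\beta\big(L^2\|v_\beta\|+L\|Dv_\beta\|\big)\Phi\le C\mu_\tau(L)\Phi .
\]
So $\Psi>0$, $\log\Psi+p\cdot x\in C_b^2$, and $|\Lcal_L\Psi/\Psi-\delta u_\delta|\le C\mu_\tau(L)$. Apply \eqref{test} and let $\delta\to0$.
\end{proof}

\section{The limit $L\to\infty$: Proof of Theorem \ref{infty}}

We treat two cases together.
\begin{itemize}
\item In the \emph{general case}, $1\le R\le L$, $T=R^{1/3}L^{2/3}$, $\eps_0=\rho(R;\tc)+R/T$, and $Q$ is the unit cube centred at $0$.
\item In the \emph{periodic case}, $\tc$ has a lattice of periods $\Gamma$, $Q$ is a fundamental parallelepiped centred at $0$, $R=1$, $T=\sqrt L$ and $\eps_0=0$.
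\end{itemize}
In both cases it suffices to prove that
\begin{equation}\label{goal}
|\lambda(L,p)-\Lambda(p)|\le C\Ecal,\qquad \Ecal:=\eps_0+R/L+T^{-2}+T^2/L^2 .
\end{equation}

Let $\varphi$ be the convolution of $|Q|^{-1}\mathbf 1_Q$ with the probability density proportional to $\exp(-\sqrt{1+|x/T|^2})$. It is even, and
\[
|D\varphi|\le\varphi/T,\qquad|D^2\varphi|\le C\varphi,\qquad\int|x|^2\varphi\le CT^2 .
\]
In the periodic case $\sum_{k\in\Gamma}\varphi(\cdot+k)$ is constant. We write $\EE_x$ for the average over $z\in\RR^n$ with density $\varphi(x-z)$.

\begin{lemma}\label{weight}
In the setting of Proposition \ref{basic} there are positive probability densities $m_\delta$ with $|Dm_\delta|\le Cm_\delta$ such that
\[
\lambda\le\liminf_{\delta\to0}\int H[v]\,m_\delta\,dx\qquad\text{for all }v\in C^2_b .
\]
Here $C$ depends only on $n$, $\alpha_m$, $|q|$ and the $C^2$ norms of the coefficients.
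\end{lemma}

\begin{proof}
Let $\Gcal=\tr(A_*D^2)+(2A_*(q+Dv_\delta)+B_*)\cdot D$, and let $m^0$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. Start the diffusion generated by $\Gcal$ with law $m^0$, and let $m$ be its law at an independent exponential time of rate $\delta$. Then
\begin{equation}\label{adj}
\int(\delta w-\Gcal w)\,m=\delta\int w\,m^0\qquad\text{for all }w\in C_b^2 .
\end{equation}
By convexity $H[v]\ge\delta v_\delta+\Gcal(v-v_\delta)$. Hence $\int H[v]m\ge\int\delta v_\delta\,m^0-2\delta\|v\|$, and the right side tends to $\lambda$.

Written in nondivergence form, $\Gcal^*$ has coefficients bounded by $C$. So $m$ is a strong solution of $(\delta-\Gcal^*)m=\delta m^0$, and $(\delta-\Gcal^*)m^0\le Cm^0$. For $0\le g\in C_c^\infty$, take $w=(\delta-\Gcal)^{-1}g\ge0$ in \eqref{adj}. We get
\[
\delta\int gm^0=\delta\int w\,(\delta-\Gcal^*)m^0\le C\delta\int wm^0=C\int gm .
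\]
Thus $\delta m^0\le Cm$, and $m$ solves the homogeneous equation $\Gcal^*m+(\delta m^0/m-\delta)m=0$, whose coefficients are bounded by $C$. Harnack's inequality and the interior gradient estimate give $|Dm|\le Cm$.
\end{proof}

Both inequalities in \eqref{goal} come from the next lemma.

\begin{lemma}\label{average}
Let $\xi_*(x)$ be either $x/L$ or a constant, and let $|q|\le C$. Let $\xi_z,P_z:\RR^n\to\RR^n$ be $C^1$ maps, measurable in $z$, with $|P_z|+|DP_z|+L|D\xi_z|\le C$. Put
\[
\bar P(x)=\EE_xP_z(x),\qquad\sigma(x)^2=\EE_x|P_z(x)-\bar P(x)|^2 .
\]
Suppose that
\begin{itemize}
\item[\rm(a)] $F(\xi_z,P_z,DP_z)+\tc\le E$ in $\RR^n$ for every $z$;
\item[\rm(b)] $|\EE_x\xi_z(x)-\xi_*(x)|\le CR/L$ and $\EE_x|\xi_z(x)-\xi_*(x)|^2\le CT^2/L^2$;
\item[\rm(c)] there is $v\in C_b^2$ with $q+Dv=\bar P+r$, where
\[
|r(x)|\le C\eps_0+\frac CT\int_Q\int_0^1\sigma(x+tw)\,dt\,dw .
\]
\end{itemize}
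Then the effective Hamiltonian of $H[v]=F(\xi_*(x),q+Dv,D^2v)+\tc(x)$ is at most $E+C\Ecal$.
\end{lemma}

\begin{proof}
Let $m=m_\delta$ be given by Lemma \ref{weight}, and put $\nu=Dm/m$, so that $|\nu|\le C$. Define
\[
f(\xi,P,\nu)=A(\xi)P\cdot(P-\nu)+B(\xi)\cdot P+c(\xi).
\]
Note that $1/L\le\Ecal$. Integration by parts gives
\begin{equation}\label{one}
\int H[v]\,m\le\int\big(f(\xi_*,\bar P+r,\nu)+\tc\big)m+C\Ecal .
\end{equation}

By Taylor's formula in $\xi$, and because $D_\xi f$ is Lipschitz in $P$ on bounded sets,
\[
f(\xi_z,P_z,\nu)\ge f(\xi_*,P_z,\nu)+D_\xi f(\xi_*,\bar P,\nu)\cdot(\xi_z-\xi_*)-C|\xi_z-\xi_*||P_z-\bar P|-C|\xi_z-\xi_*|^2 .
\]
Moreover $\EE_xf(\xi_*,P_z,\nu)\ge f(\xi_*,\bar P,\nu)+\alpha_m\sigma^2$. Apply $\EE_x$, and use (b) and Young's inequality:
\begin{equation}\label{two}
f(\xi_*,\bar P+r,\nu)\le\EE_xf(\xi_z,P_z,\nu)-\tfrac12\alpha_m\sigma^2+C|r|+C\Ecal .
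\end{equation}

Next multiply (a) by $m(x)\varphi(x-z)$, integrate by parts in $x$, and integrate in $z$. The result is
\begin{equation}\label{three}
\int\big(\EE_xf(\xi_z,P_z,\nu)+\tc\big)m\le E+C\Ecal+\int\tilde r\,m,\qquad \tilde r(x)=\int D\varphi(x-z)\cdot A(\xi_z)P_z\,dz .
\end{equation}
Since $\int D\varphi=0$, we may subtract $A(\xi_*)\bar P$ from $A(\xi_z)P_z$ in the last integral. By (b) this gives $|\tilde r|\le C\sigma/T+C/L$.

Finally $m(x)\le Cm(x+tw)$ for $w\in Q$ and $t\in[0,1]$, so (c) gives $\int|r|m\le C\eps_0+CT^{-1}\int\sigma m$. Combining these bounds with \eqref{one}--\eqref{three}, we obtain
\[
\int H[v]\,m\le E+C\Ecal+\int\Big(\frac{C\sigma}T-\frac{\alpha_m\sigma^2}2\Big)m\le E+C\Ecal .
\]
Lemma \ref{weight} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{infty}}]
Fix $\eta\in(0,1)$.

\medskip\noindent\emph{Upper bound for $\lambda(L,p)$.} Choose $u$ in \eqref{Lambda} with $\overline H(\xi,Du-p)\le\Lambda(p)+\eta$. Since $\overline H(\xi,q)\ge\alpha_m|q|^2-C|q|-C$, we have $|Du|\le C$. Put $\xi_z=z/L$ and $q_z=Du(z/L)-p$. We choose functions $\chi_z$ as follows, and set $P_z=q_z+D\chi_z$.

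In the periodic case, $\chi_z$ is the periodic solution with mean zero of
\[
F(\xi_z,q_z+D\chi_z,D^2\chi_z)+\tc=\overline H(\xi_z,q_z).
\]
In the general case, let $\psi_z$ be the bounded solution of $\psi_z/T=F(\xi_z,q_z+D\psi_z,D^2\psi_z)+\tc$, and put $\chi_z=\psi_z-\psi_z(0)$. By comparison, $|\psi_z(y)-\psi_z(y')|\le T\|\tc(\cdot+y)-\tc(\cdot+y')\|$. Choosing $|y'|\le R$ suitably and using $|D\psi_z|\le C$, we get $\|\chi_z\|\le CT\eps_0$. By \eqref{test}, $\psi_z/T\le\overline H(\xi_z,q_z)+C\eps_0$.

In both cases $\chi_z$ depends continuously on $z$, by uniqueness and the uniform estimates. Condition (a) holds with $E=\Lambda(p)+\eta+C\eps_0$, and (b) holds with $\xi_*(x)=x/L$. Define
\[
v(x)=\int\varphi(x-z)\big(Lu(z/L)+\chi_z(x)\big)dz .
\]
Then $v\in C_b^2$ and $Dv-p=\bar P+r$, with $r(x)=\int D\varphi(x-z)\chi_z(x)\,dz$.

In the general case $|r|\le C\eps_0$, which is (c). In the periodic case $\chi_z$ has mean zero and $\int_Qw\,dw=0$, so
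\[
\chi_z(x)=-\frac1{|Q|}\int_Q\int_0^1P_z(x+tw)\cdot w\,dt\,dw .
\]
Insert this in $r$. As $\int D\varphi=0$, we may replace $P_z$ by $P_z-\bar P$. Then (c) follows from $|D\varphi(x-z)|\le CT^{-1}\varphi(x+tw-z)$. Lemma \ref{average} gives $\lambda(L,p)\le\Lambda(p)+\eta+C\Ecal$.

\medskip\noindent\emph{Lower bound for $\lambda(L,p)$.} By Proposition \ref{basic} there is $V\in C_b^2$ such that $P=DV-p$ satisfies
\[
F(x/L,P,DP)+\tc\le\lambda(L,p)+\eta,\qquad|P|+|DP|\le C .
\]
There is a map $k:\RR^n\to\RR^n$, constant on each cell of a tiling by translates of $Q$, with
\[
|k(w)-w|\le CR,\qquad\|\tc(\cdot+k(w))-\tc\|\le\eps_0 .
\]
In the general case this follows from the definition of $\rho$. In the periodic case we define $k(w)\in\Gamma$ by $w\in k(w)+Q$.

Fix $x_0$, and put $\xi_*=x_0/L$ and $q=D(\varphi*V)(x_0)-p$. For $z=x_0-w$ put
\[
\xi_z(x)=\frac{x+k(w)}L,\qquad P_z(x)=P(x+k(w)).
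\]
Then (a) holds with $E=\lambda(L,p)+\eta+\eps_0$. Condition (b) holds because $L(\xi_z-\xi_*)=(x-z)+(k(w)-w)$. Define
\[
v(x)=\int\varphi(x+w-x_0)\big(V(x+k(w))-V(x+w)\big)dw .
\]
For every $x$ we have $\int\varphi(x+w-x_0)P(x+w)\,dw=q$. Hence $q+Dv=\bar P+r$, with
\[
r(x)=\int D\varphi(x+w-x_0)\big(V(x+k(w))-V(x+w)\big)dw .
\]
In the general case $|r|\le CR/T\le C\eps_0$. In the periodic case
\[
r(x)=-\int_Q\int_0^1\sum_{k\in\Gamma}D\varphi(x+k+w'-x_0)\,\big(DV(x+tw'+k)\cdot w'\big)\,dt\,dw' .
\]
Since $\sum_kD\varphi(\cdot+k)=0$, we may replace $DV(x+tw'+k)$ by $P(x+tw'+k)-\bar P(x+tw')$. Then (c) follows from
\[
|D\varphi(x+k+w'-x_0)|\le\frac CT\int_{k+Q}\varphi(x+tw'+w-x_0)\,dw .
\]

Lemma \ref{average} gives $\overline H(x_0/L,q)\le\lambda(L,p)+\eta+C\Ecal$ for every $x_0$. Taking $u(\xi)=L^{-1}(\varphi*V)(L\xi)$ in \eqref{Lambda}, we get $\Lambda(p)\le\lambda(L,p)+\eta+C\Ecal$.

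Letting $\eta\to0$ proves \eqref{goal}. The power rate follows by taking $R=L^{2/(3\tau+2)}$.
\end{proof}

\section{Optimality of the rates: Proof of Theorem \ref{sharp}}

Adding variables $x'$ on which the coefficients do not depend adds $|p'|^2$ to $\lambda(L,p)$ and leaves the speeds in the original directions unchanged. So we take $n=1$ in (i) and (ii), and $n=3$ in (iii).

We write $\av{\cdot}$ for the mean value, and $h(W,q)$ for the effective Hamiltonian of $\Delta v+|q+Dv|^2+W$. By Proposition \ref{basic}, $h$ is nondecreasing in $W$ and jointly convex in $(W,q)$, and $\inf W\le h(W,q)-|q|^2\le\sup W$.

\subsection{Periodic media: Proof of (i)}

Take $e=1$, $\tc=0$, $B=b=\sin$ and $c=8+\cos+\frac14\sin^2$.

For small $L$ we have $\overline\lambda(p)=p^2+\av c$. Let $P_1,P_2$ be the periodic functions with mean zero such that
\[
P_1'=pb-c+\av c,\qquad P_2'=\av{bP_1}-(b-2p)P_1 .
\]
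Here $\av{bP_1}=\av{P_1'\cos}=-\frac12$. Using \eqref{test} with $v'=LP_1(x/L)+L^2P_2(x/L)$ gives $\lambda(L,p)=\overline\lambda(p)-L/2+O(L^2)$. Evaluation at the minimizer of $\overline\lambda(p)/p$ yields $\omega(1;L)\le\omega(1;0)-\kappa L$.

For large $L$ we have $\overline H(\xi,q)=(q+b/2)^2+8+\cos\xi$. Averaging in \eqref{Lambda}, and testing with $u'=-b/2$, give $p^2+8\le\Lambda(p)\le p^2+9$. So a minimizer $p$ of $\Lambda(p)/p$ lies in $[2,4]$. There is therefore $E>9$ such that $S=\sqrt{E-8-\cos}$ has mean $p$. Put
\[
P_0=-S-\frac b2,\qquad\lambda_1=\frac{\av{P_0'/S}}{\av{1/S}}=-\frac{\av{\cos/S}}{2\av{1/S}},\qquad P_1=\frac{P_0'-\lambda_1}{2S}.
\]
Then $\av{P_0}=-p$ and $\av{P_1}=0$. Also $\lambda_1<0$, because $1/S$ is an increasing function of $\cos\xi$. Using \eqref{test} with $v'-p=(P_0+P_1/L)(x/L)$ gives $\lambda(L,p)=E+\lambda_1/L+O(L^{-2})$. Hence $E=\Lambda(p)$ and $\omega(1;L)\le\omega(1;\infty)-\kappa/L$. \qed

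\subsection{A resonance at small scales: Proof of (ii)}

Take $e=1$, $B=0$, $\tc=\cos$ and $c(y)=4+\sum_{j\ge1}M^{-j\tau}\cos(y/M^j)$, where $M$ is a large integer. Then $\rho(R;c)=O(R^{-\tau})$ and $\overline\lambda(p)=4+h(\cos,-p)$. Only a compact range of $p>0$, independent of $M$, is relevant to the speeds.

Let $v_0$ be a periodic solution of $v_0''+(v_0'-p)^2+\cos=h(\cos,-p)$. Let $m$ be the periodic invariant density of $\partial^2+2(v_0'-p)\partial$, with $\av m=1$. Linearizing at $v_0$ and averaging against $m$, we find
\[
h(\cos+W,-p)\ge h(\cos,-p)+\av{mW}
\]
for every smooth almost periodic $W$ with bounded derivatives. The choice $W=-\cos$ gives $\av{m\cos}\ge h(\cos,-p)-p^2=\av{(v_0')^2}\ge2\kappa_0$, with $\kappa_0>0$ uniform in $p$.

Now let $L=M^{-k}$ and $W=c(\cdot/L)-4$. The terms with $j>k$ have noninteger frequencies and do not contribute to $\av{mW}$. Since $m$ is smooth, the terms with $j<k$ contribute at most $CL^\tau\sum_{i\ge1}M^{(\tau-2)i}\le\kappa_0L^\tau$ in absolute value. Thus $\lambda(L,p)\ge\overline\lambda(p)+\kappa_0L^\tau$, and (ii) follows. \qed

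\subsection{A layered medium: Proof of (iii)}

The medium consists of horizontal layers of two types, in which the population drifts to opposite sides in $x_2$. To stay near the maximum of $c(x/L)$ it must keep changing type. The most favourable layers of the two types are far apart, so each change is costly.

Write $x=(x_1,x_2,z)$ and take $e=-e_1$. Let $q=ae_1$ with $a\in I=[1/4,10]$; all estimates are uniform in $a$. All potentials take values in $[-21,1]$ and are $2\pi$-periodic in $x_1$ and $x_2$, so we work on the cylinder $(\RR/2\pi\ZZ)^2\times\RR$. Put
\[
\Lcal^s_W=\Delta+2a\partial_1+2s\partial_2+a^2+s^2+W,\qquad\Lcal_W=\Lcal_W^0 .
\]
By Harnack's inequality, every positive eigenfunction $\phi$ used below satisfies $|D\phi|\le C\phi$, with an absolute constant. So there is an absolute constant $C_1\ge1$ such that, for $|s|,|s'|\le1$,
\begin{equation}\label{tilt}
|(\Lcal_W^s-\Lcal_W^{s'})\phi|\le C_1|s-s'|\phi,\qquad|h(W,q+se_2)-h(W,q)|\le C_1|s| .
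\end{equation}
We also use the following fact.
\begin{itemize}
\item[($*$)] Suppose that $\Lcal_Ww\ge Ew$ in a slab $\{|z|\le d\}$, that $w\le0$ on its boundary, and that $w>0$ somewhere in it. Then $h(W,q)\ge E$.
\end{itemize}
Otherwise Proposition \ref{basic} gives $\psi>0$ on the cylinder with $\Lcal_W\psi<E\psi$, which is impossible at a positive interior maximum of $w/\psi$.

\medskip\noindent\emph{Step 1: one layer.} Let $W_+=\cos(x_1+x_2)$. For $b>0$ let $\mathsf k(b)$ be the eigenvalue of $2\partial_t^2+\cos t$ with positive eigenfunctions $\phi_\pm$ such that $e^{\mp bt}\phi_\pm$ are periodic. Separation of variables gives
\[
h(W_+,q+se_2)=\tfrac12(a-s)^2+\mathsf k\big(\tfrac{a+s}2\big).
\]
Normalize $m=\phi_+\phi_-$ by $\av m=1$, and let $J=\phi_+'\phi_--\phi_+\phi_-'$, which is constant. First-order perturbation theory gives $\mathsf k'(b)=4\av{\phi_-\phi_+'}=2J$. Averaging $(\log(\phi_+/\phi_-))'=J/m$ gives $J\av{1/m}=2b$. The function $m$ is not constant, since otherwise $\phi_+'/\phi_+$, and hence the potential, would be constant. So $\av{1/m}>1$ and $\mathsf k'(b)<4b$.

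It follows that $\partial_sh(W_+,q+se_2)<0$ at $s=0$. By compactness of $I$ there are $s_0\in(0,1/(4C_1)]$ and $\kappa_0\in(0,1)$ such that
\begin{equation}\label{layer}
h(W_+,q+s_0e_2)\le h(W_+,q)-3\kappa_0 .
\end{equation}
Fix $\ell$ with $(\pi/2\ell)^2\le\kappa_0$.

\medskip\noindent\emph{Step 2: the potential.} Let $R_0>\ell+1$ be an odd integer, large in terms of $\ell$, $\kappa_0$ and $\tau$. For $i\ge0$ put $R_{i+1}=R_i^3$ and $d_i(z)=\dist(z,R_i\ZZ)$. Let $\eps_0=21$ and $\eps_i=R_{i+1}^{-\tau}$ for $i\ge1$.

Let $\zeta$ be a smooth even function with $0\le\zeta\le1$, equal to $1$ on $[-\ell,\ell]$ and to $0$ outside $(-\ell-1,\ell+1)$. For $i\ge1$ let $b_i(z)$ be smooth, even and $R_{i+1}$-periodic, with $0\le b_i\le1$ and derivatives bounded uniformly in $i$, such that
\[
b_i=0\ \text{ where }d_{i+1}\le R_i-3R_{i-1},\qquad b_i=1\ \text{ where }d_{i+1}\ge R_i-2R_{i-1}.
\]
Define $V_0=1$,
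\[
V_1=-20+\sum_{j\in\ZZ}\zeta(z-jR_1)\big(20+\cos(x_1+(-1)^jx_2)\big),\qquad V_{i+1}=V_i-\eps_ib_i\quad(i\ge1),
\]
and $\tc=V=\lim V_i$. For large $R_0$ we have $-21\le V\le1$, so (H3) holds. The construction has the following properties, for all $i\ge0$.
\begin{itemize}
\item $V_i$ is even in $z$ and invariant under $S_i(x)=(x_1,-x_2,z+R_i)$. In particular it is $2R_i$-periodic in $z$.
\item $V\le V_{i+1}\le V_i$, and $V_{i+1}\le V_i-\eps_i$ where $d_{i+1}\ge R_i$.
\item $V=V_{i+1}$ in the slab $\Sigma_i=\{|z|\le R_{i+1}-3R_i\}$.
\end{itemize}
For $i\ge1$ and $2R_i\le R\le2R_{i+1}$, periodicity of $V_i$ gives $\rho(R;V)\le2\|V-V_i\|\le4R_{i+1}^{-\tau}$. Hence $\rho(R;V)=O(R^{-\tau})$.

Put $h_*=h(V,q)$. Apply ($*$) in $\{|z|\le\ell\}$ to the product of $\cos(\pi z/2\ell)$ and the periodic principal eigenfunction of $\Lcal_{W_+}$. This gives $h_*\ge h(W_+,q)-\kappa_0$. Therefore
\begin{equation}\label{hstar}
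h_*\ge a^2-2,\qquad h(W_+,q+s_0e_2)\le h_*-2\kappa_0 .
\end{equation}

\medskip\noindent\emph{Step 3: localization in $z$.} Put $\gamma_0=2$, $\gamma_{i+1}=\gamma_i-1/R_i$, $t_0=7$ and $t_{i+1}=e^{-R_i}$. For large $R_0$,
\begin{equation}\label{small}
\gamma_i\ge1,\qquad t_i+t_{i+1}\le\eps_i/2,\qquad2\sum_{i\ge1}t_i/\eps_i\le\kappa_0 .
\end{equation}
Let $E_i=h(V_i,q+\gamma_ie_3)=h(V_i,q-\gamma_ie_3)$. By convexity and monotonicity, $E_i\ge h(V_i,q)\ge h_*$. We prove by induction that
\begin{equation}\label{flat}
E_i\le h_*+t_i .
\end{equation}
For $i=0$ this follows from \eqref{hstar}, since $E_0=a^2+5$.

Let $\Psi_i^\pm>0$ solve $\Lcal_{V_i}\Psi_i^\pm=E_i\Psi_i^\pm$, with $e^{\mp\gamma_iz}\Psi_i^\pm$ periodic and $\Psi_i^\pm(0)=1$. By uniqueness the periodic factors are invariant under $S_i$, and by the gradient bound they lie between $e^{-CR_i}$ and $e^{CR_i}$. Assume \eqref{flat} for $i$, and put
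\[
\phi=\Psi_{i+1}^+,\qquad\Psi=e^{-R_i^2/2}(\Psi_i^++\Psi_i^-),\qquad w=\phi-\Psi .
\]
Since $\phi(0,0,\pm R_{i+1})=e^{\pm\gamma_{i+1}R_{i+1}}$, on $\partial\Sigma_i$ we have
\[
\phi\le e^{\gamma_{i+1}R_{i+1}+CR_i},\qquad\Psi\ge e^{\gamma_iR_{i+1}-R_i^2/2-CR_i}.
\]
As $(\gamma_i-\gamma_{i+1})R_{i+1}=R_i^2$, it follows that $w<0$ on $\partial\Sigma_i$. On $\{|z|\le R_i\}$ we have $\phi\ge e^{-CR_i}$ and $\Psi\le e^{CR_i-R_i^2/2}$. Hence $8\Psi\le t_{i+1}\phi$ there, and in particular $w(0)>0$.

Using $E_{i+1}\ge h_*$ and \eqref{flat}, we find
\[
(\Lcal_{V_{i+1}}-E_{i+1}+t_{i+1})w\ge t_{i+1}\phi-(t_i+t_{i+1}+V_{i+1}-V_i)\Psi .
\]
The right side is nonnegative in $\Sigma_i$. For $|z|\le R_i$ this holds because $t_i+t_{i+1}\le8$. In the rest of $\Sigma_i$ it follows from $V_{i+1}-V_i\le-\eps_i$ and \eqref{small}. By ($*$),
\begin{equation}\label{slab}
h(W,q)\ge E_{i+1}-t_{i+1}\qquad\text{whenever }W=V_{i+1}\text{ in }\Sigma_i .
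\end{equation}
The choice $W=V$ completes the induction.

\medskip\noindent\emph{Step 4: keeping one type of layer.} Let $k$ be large and write $R=R_{k+1}$, so that $\eps_k=R^{-\tau}$. Let $b^+=b_k$ where $\dist(z,2R\ZZ)\le R/2$, and $b^+=1$ elsewhere. Put $V^+=V_k-\eps_kb^+$. Then $0\le V_{k+1}-V^+\le1$, and the difference vanishes outside
\[
Z=\{\dist(z,R+2R\ZZ)\le R_k\}.
\]

We claim that
\begin{equation}\label{dom}
V^+-W_+\le\sum_{i=1}^k\frac2{\eps_i}(V_i-V^+).
\end{equation}
Each term on the right is nonnegative. The left side is at most $2$, and it is nonpositive outside the layers $|z-jR_1|\le\ell+1$ with $j$ odd. Given such a layer, let $i\le k$ be the largest index for which $R_i$ divides $jR_1$. If $i<k$, then $d_{i+1}(jR_1)\ge R_i$, so $b_i=1$ on the layer. If $i=k$, then $\dist(jR_1,2R\ZZ)\ge R_k$ because $jR_1$ is odd, so $b^+=1$ on the layer. In either case $V_i-V^+\ge\eps_i$ there. This proves \eqref{dom}.

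Put $\theta=(1+2\sum_{i=1}^k\eps_i^{-1})^{-1}$, $\theta_i=2\theta/\eps_i$ and $s=\theta s_0$. Then $\theta+\sum\theta_i=1$ and $\eps_k/C\le\theta\le\eps_k/2$. Inequality \eqref{dom} says that $V^+\le\theta W_++\sum\theta_iV_i$. Joint convexity of $h$ and \eqref{hstar}--\eqref{flat} give
\begin{equation}\label{gain}
E^+:=h(V^+,q+se_2)\le\theta(h_*-2\kappa_0)+\sum_{i=1}^k\theta_i(h_*+t_i)\le h_*-\kappa_0\theta .
\end{equation}
On the other hand, \eqref{slab} and \eqref{tilt} give $E^+\ge h_*-t_{k+1}-C_1s$.

Let $\Phi_+>0$ be the periodic solution of $\Lcal^s_{V^+}\Phi_+=E^+\Phi_+$ with $\Phi_+(0)=1$, and let $\Phi_-=\Phi_+\circ S_{k+1}$. In the slab $R_k\le z\le2R-R_k$ we have $V^+=V_k-\eps_k$. Since $2C_1s\le\eps_k/4$, there
\[
\Lcal^s_{V^+}\Psi_k^\pm\le(h_*+t_k-\eps_k+C_1s)\Psi_k^\pm<E^+\Psi_k^\pm .
\]
On the boundary of this slab $\Phi_+\le e^{CR_k}$. The maximum principle therefore gives $\Phi_+\le e^{CR_k}(e^{-\gamma_kz}+e^{-\gamma_k(2R-z)})$ in the slab. Since $\Phi_-\ge e^{-CR_k}$ on $Z$, we get $\Phi_+\le e^{-R/2}\Phi_-$ on $Z$. Now use \eqref{gain}, the symmetry $S_{k+1}$ of $V_{k+1}$, and $V\le V_{k+1}$. On the whole cylinder,
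\begin{equation}\label{pair}
\Lcal_V^{\pm s}\Phi_\pm\le(h_*-\kappa_0\theta)\Phi_\pm+e^{-R/2}\Phi_\mp .
\end{equation}

\medskip\noindent\emph{Step 5: a supersolution.} Put
\[
N=\lfloor(C_1s)^{-1/2}\rfloor,\qquad L=\frac{RN}{8s},\qquad g(x_2)=\frac R8\sin\frac{Nx_2}L .
\]
Then $|g|\le R/8$, $|g'|\le s$ and $|g''|\le8s^2/R$. Since $N$ is an integer,
\[
C_1|g'-s|=C_1s\Big(1-\cos\frac{Nx_2}L\Big)\le C_1sN^2\Big(1-\cos\frac{x_2}L\Big)\le24-c(x/L).
\]
We have $e^{\mp g}\Lcal_V(e^{\pm g}\Phi_\pm)=(\Lcal_V^{\pm g'}\pm g'')\Phi_\pm$. By \eqref{tilt} and \eqref{pair}, the function $\Phi=e^g\Phi_++e^{-g}\Phi_-$ on $\RR^3$ satisfies
\[
(\Lcal_V+c(x/L))\Phi\le\big(24+h_*-\kappa_0\theta+8s^2/R+e^{-R/4}\big)\Phi .
\]
Since $\log\Phi\in C_b^2$, \eqref{test} gives, for large $k$,
\begin{equation}\label{final}
\lambda(L,-ae_1)\le24+h(V,ae_1)-\kappa_0\theta/2\qquad\text{for all }a\in I .
\end{equation}
Here $\theta\asymp s\asymp R^{-\tau}$ and $L\asymp R^{1+3\tau/2}$. Thus $L\to\infty$ as $k\to\infty$, and $\theta\asymp L^{-2\tau/(3\tau+2)}$.

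It remains to bound the limiting speed from below. We have $\overline H(\xi,\cdot)=c(\xi)+h(V,\cdot)$. Each $h(V_i,\cdot)$ is even in its second and in its third variable, and hence so is $h(V,\cdot)$. By convexity, $h(V,q')\ge h(V,q_1'e_1)$ for all $q'\in\RR^3$. In \eqref{Lambda} restrict $\xi$ to the line $\RR e_1$, on which $c=24$. Along this line $\partial_1u$ has mean zero, so Jensen's inequality gives $\Lambda(p)\ge24+h(V,-p_1e_1)$. Therefore
\[
\omega(-e_1;\infty)\ge\min_{a>0}\frac{24+h(V,ae_1)}a .
\]
As $a^2+3\le24+h(V,ae_1)\le a^2+25$, the minimum is attained in $I$. Using \eqref{final} at this value of $a$, we conclude that
\[
\omega(-e_1;L)\le\omega(-e_1;\infty)-\kappa_0\theta/20 .
\]
This proves (iii). \qed

\end{document}
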